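# Time intervals in chaotic atomic beams: exact dead-time distributions and recovery of the spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study theoretically the intervals between counts in a chaotic beam of bosons. For a Lorentzian spectrum we derive the conditional and unconditional interval distributions recorded by a nonparalyzable counter, exactly and for arbitrary flux, bandwidth and dead time. For all analytic coherence functions we prove that the intrinsic interval distributions at two fluxes determine the spectrum up to a shift and a reflection. So does one interval distribution together with $g^{(2)}(\tau)$, while neither suffices alone.

## 1 Introduction

The arrival times of particles at a detector carry information on the quantum state of a beam. For light this has been exploited since the work of Hanbury Brown and Twiss [1] and the start-stop measurements of Arecchi and coworkers [2]. Köhl et al. [3] carried the start-stop method over to atoms. They measured the conditional density $p(0|\tau)$ of the time from one count to the next, and the unconditional density $p(\tau)$ of the time from an arbitrary instant to the next count. For a pseudo-thermal beam of flux $\nu$ they compared the data with Glauber's expressions [4]

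$$p(0|\tau)=\frac{2\nu}{(1+\nu\tau)^3},\qquad p(\tau)=\frac{\nu}{(1+\nu\tau)^2}.\tag{1}$$

These assume an ideal detector and delays far below the coherence time. An excess of about 30% at short delays was attributed to dead time on the basis of an estimate.

The two assumptions have been relaxed separately. For an ideal detector, the Lorentzian spectrum is solved at all delays [5,6], and arbitrary spectra lead to a Fredholm determinant [7]. Dead time has been treated explicitly for an intensity that is constant during the measurement [8], or slow on the scale of the dead time [9]. There are also a general point-process formulation [10] and approximate corrections for correlation functions [11]. We know of no explicit solution valid at arbitrary flux, bandwidth and dead time together.

A second question is what the intervals add to the correlation function, which was measured for such atomic beams in [12]. In a chaotic beam

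$$g^{(2)}(\tau)=1+|g(\tau)|^2,\tag{2}$$

where $g$ is the normalized first-order coherence function. The phase of $g$ is lost, and with it the spectrum. This is the phase problem of intensity interferometry [13]. The established remedy without a reference field is the triple correlation, a function of two delays [14].

In this paper we first solve the Lorentzian dead-time problem exactly. We then show that two functions of a single delay, of the kind measured in [3,12], resolve the phase problem, and that one does not. This gives a precise meaning to the complementarity of the two measurements noted in [3].

## 2 Model of beam and detector

A chaotic beam is described by a stationary circular complex Gaussian amplitude $\psi(t)$ with

$$\langle\psi(t+\tau)\psi^*(t)\rangle=\nu g(\tau),\qquad g(0)=1.$$

The spectrum is the Fourier transform of $g$. The flux $\nu$ includes the detection efficiency, so attenuation changes $\nu$ but not $g$. Given $\psi$, detectable atoms arrive as a Poisson process of rate $I=|\psi|^2$. The probability of no arrival during a time $\tau$ is [7]

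$$P_\nu(\tau)=\Big\langle e^{-\int_0^\tau I\,\mathrm dt}\Big\rangle=\frac{1}{\det(1+\nu G_\tau)},\tag{3}$$

where $G_\tau$ is the operator with kernel $g(s-t)$ on $L^2[0,\tau]$.

A nonparalyzable counter is blind for a time $d$ after each count. Atoms arriving in this period are lost and do not prolong it. Let $R$ be the recorded count rate and $V(\tau)$ the probability of no count in a window of length $\tau$. For a stationary record, the Palm–Khinchin relations [15] give

$$p(0|\tau)=V''(\tau)/R,\qquad p(\tau)=-V'(\tau).\tag{4}$$

The *intrinsic* distributions are those of an ideal counter, for which $R=\nu$ and $V=P_\nu$.

We call $g$ *regular* if its restriction to $\tau\ge0$ extends analytically to a complex neighborhood of $[0,\infty)$. A cusp at $\tau=0$ is allowed. This class contains all band-limited spectra, Gaussian and Lorentzian lines, and their finite mixtures and convolutions. We write $g^\#(w)=\overline{g(\bar w)}$ for the continuation of $\bar g$.

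## 3 Results

We begin with the recorded distributions for the Lorentzian line $g(\tau)=e^{-\gamma|\tau|}$. For $n\ge1$ let

$$D_n=\frac{1-e^{-2\gamma nd}}{2\gamma n},\qquad b_n=2n+1+\frac1{\nu D_n},$$

$$r_n=\cfrac{n}{b_n-\cfrac{(n+1)^2}{b_{n+1}-\cfrac{(n+2)^2}{b_{n+2}-\cdots}}},\qquad F(z)=1+\sum_{n\ge1}r_1\cdots r_n\,z^n.\tag{5}$$

With $\kappa=\sqrt{\gamma^2+2\gamma\nu}$ and $Q(t)=\kappa\cosh\kappa t+(\gamma+\nu)\sinh\kappa t$, define

$$P(t)=\frac{\kappa e^{\gamma t}}{Q(t)},\qquad z(t)=\frac{\nu\sinh\kappa t}{Q(t)},$$

$$\mathcal A=\nu(1-z)-\big[\nu(1-z)^2-2\gamma z\big]\frac{\mathrm d}{\mathrm dz}.$$

*For all $\nu,\gamma,d>0$, the recorded rate is*

$$R=\frac{\nu(1-r_1)}{1+\nu d(1-r_1)},\tag{6}$$

*and for $t>0$ the conditional and unconditional densities are*

$$p(0|d+t)=\frac{P(t)\,(\mathcal A^2F)(z(t))}{\nu(1-r_1)},\qquad p(d+t)=\frac{R\,P(t)\,(\mathcal AF)(z(t))}{\nu(1-r_1)}.\tag{7}$$

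*For $\tau<d$ one has $p(0|\tau)=0$ and $p(\tau)=R$.*

To derive this, we use that $\psi$ is an Ornstein–Uhlenbeck process. The scaled intensity $x=I/\nu$ is therefore a Markov diffusion with stationary density $e^{-x}$ and generator

$$\mathcal L=2\gamma\big[x\partial_x^2+(1-x)\partial_x\big].$$

Its orthonormal eigenfunctions are the Laguerre polynomials $L_n$, with eigenvalues $-2\gamma n$. By ergodicity, arrival gaps longer than $d$ occur arbitrarily far in the past, and the counter is live at the end of each. The stationary record is thus uniquely fixed by the past arrivals.

Let $\ell(x)$ be the probability that the counter is live, given that the present intensity is $\nu x$. The corresponding count rate is $f(x)=\nu x\,\ell(x)$. Since $0\le\ell\le1$, both functions are square integrable with weight $e^{-x}$. Denote their Laguerre coefficients by $\ell_n$ and $f_n$.

The counter is dead at time 0 exactly when there is a count in $(-d,0]$, and there can be at most one. Given the intensity at that count, its later evolution is independent of the past. For every square-integrable $h(x)$ we therefore have

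$$\langle(1-\ell)h\rangle=\int_0^d\langle f\,e^{s\mathcal L}h\rangle\,\mathrm ds.$$

Choosing $h=L_n$ gives $\ell_0=1-df_0$, and $\ell_n=-D_nf_n$ for $n\ge1$. The Laguerre recurrence gives

$$f_n=\nu\big[(2n+1)\ell_n-n\ell_{n-1}-(n+1)\ell_{n+1}\big].$$

Eliminating $f_n$, we obtain

$$b_n\ell_n=n\ell_{n-1}+(n+1)\ell_{n+1},\qquad n\ge1,\tag{8}$$

with $\ell_n\to0$.

For given $\ell_0$ there is at most one such solution. Otherwise the modulus of the difference of two solutions would attain a positive maximum at some $n\ge1$. At that index, (8) would require $b_n\le2n+1$, which is false.

We construct the solution by the continued-fraction method for three-term recurrences [16]. Since $D_n\le1/(2\gamma n)$, the increasing map

$$r\mapsto \frac{n}{b_n-(n+1)r}$$

sends $[0,1]$ into $(0,\rho]$, where $\rho=\nu/(\nu+2\gamma)<1$. Iterate these maps downward from $r_N=0$, or from $r_N=1$. As $N\to\infty$, the first choice gives increasing approximations and the second decreasing ones. In either limit the products $r_1\cdots r_n\le\rho^n$ form a decaying solution of (8), so by uniqueness the limits coincide.

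Thus (5) converges, its truncations give upper and lower bounds, and $\ell_n=\ell_0r_1\cdots r_n$. Combining $R=f_0=\nu\ell_0(1-r_1)$ with $\ell_0=1-Rd$ proves (6).

There is no count in $(-d,t]$ exactly when the counter is live at 0 and no atom arrives in $(0,t]$. Hence $V(d+t)=\langle\ell\,u_t\rangle$, where $u_t(x)$ is the probability of no arrival given $x(0)=x$. It obeys the Feynman–Kac equation $\partial_tu=(\mathcal L-\nu x)u$ with $u_0=1$. The solution is $u_t=\alpha e^{-\beta x}$, where

$$\alpha'=-2\gamma\beta\alpha,\qquad\beta'=\nu-2\gamma\beta(1+\beta),$$

that is,

$$\alpha=\frac{\kappa e^{\gamma t}}{\kappa\cosh\kappa t+\gamma\sinh\kappa t},\qquad\beta=\frac{\nu\sinh\kappa t}{\kappa\cosh\kappa t+\gamma\sinh\kappa t}.$$

Now $\langle L_ne^{-\beta x}\rangle=\beta^n/(1+\beta)^{n+1}$, while $\alpha/(1+\beta)=P$ and $\beta/(1+\beta)=z$. Therefore

$$V(d+t)=(1-Rd)\,P(t)\,F(z(t)).\tag{9}$$

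The equations for $\alpha$ and $\beta$ imply $P'=-\nu(1-z)P$ and $z'=\nu(1-z)^2-2\gamma z$. Each application of $-\mathrm d/\mathrm dt$ to (9) thus replaces the last factor by its image under $\mathcal A$, and (4) yields (7). For $\tau\le d$ a window contains at most one count, so $V=1-R\tau$. This completes the derivation.

For $d\to0$ we have $F\to1$, and (9) reduces to the known ideal-detector result [5,6]. Letting also $\gamma\to0$ recovers (1). At finite $d$, equations (7) and (8) give the height of the conditional distribution just after the dead time,

$$p(0|d^+)=\nu\left[1+\frac{e^{-2\gamma d}\,r_1}{\nu D_1(1-r_1)}\right].\tag{10}$$

The bracket is the exact replacement for the bunching factor 2 in (1).

Each $b_n$ increases with $\gamma$, so $r_1$ decreases and $R$ increases with the bandwidth. It follows that

$$\Big\langle\frac{I}{1+Id}\Big\rangle<R<\frac{\nu}{1+\nu d}.\tag{11}$$

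The upper, coherent-beam value is approached as $\gamma\to\infty$, since $r_1\le\rho\to0$. As $\gamma\to0$, the $r_n$ increase to limits at most 1, whose products solve (8) with $D_n=d$. Summing (8) over $n$ then gives $\sum_{n\ge1}\ell_n\le\nu d\,\ell_0$, so this limiting solution decays. By uniqueness it is the expansion of $\ell=1/(1+\nu dx)$, which gives the left side of (11). The slow-intensity rate of [9] is therefore a strict lower bound for this line shape.

We now turn to general line shapes and ask what the intervals reveal about the beam. Replacing $\psi$ by $e^{i\omega_0t}\psi$ or by $\psi^*$ leaves the intensity unchanged. Counting can therefore never detect a shift or a reflection of the spectrum. These turn out to be the only ambiguities.

*Let $g$ and $\tilde g$ be regular. Suppose that they give either*

*(a) the same intrinsic interval distribution, conditional or unconditional, at each of two different fluxes, or*

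*(b) the same intrinsic interval distribution at one flux, and the same $g^{(2)}$.*

*Then, for some real $\omega_0$, either $\tilde g(\tau)=e^{i\omega_0\tau}g(\tau)$ for all $\tau$, or $\tilde g(\tau)=e^{i\omega_0\tau}\overline{g(\tau)}$ for all $\tau$. Agreement of the data on any open interval of positive delays is sufficient.*

We first show that $P_\nu$ is analytic on $[0,\infty)$. The Fredholm series reads

$$\det(1+\nu G_\tau)=\sum_{n\ge0}(\nu\tau)^n\int_{0<t_1<\dots<t_n<1}\det\big[g(\tau(t_i-t_j))\big]\,\mathrm d^nt.$$

Write the entries with $i<j$ as $g^\#(\tau(t_j-t_i))$. All entries are then analytic, and bounded by some $M$, for $\tau$ in a thin convex neighborhood of any given $[0,T]$. Hadamard's inequality bounds the $n$th term by $|\nu\tau M|^nn^{n/2}/n!$, so the sum is analytic. It is at least 1 for real $\tau\geq 0$.

The function $|g|^2=gg^\#$ is analytic too. Agreement on an interval thus extends to all delays. By (4), together with $P_\nu(0)=1$ and $P_\nu'(0)=-\nu$, either interval distribution fixes $P_\nu$.

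For $\nu\tau<1$, expanding the logarithm of (3) gives

$$H_\nu(\tau):=\frac{\nu\tau+\ln P_\nu(\tau)}{\nu^2}=\sum_{n\ge2}\frac{(-\nu)^{n-2}}{n}\,T_n(\tau),\qquad T_n=\operatorname{tr}G_\tau^n.\tag{12}$$

The limit $H_0=T_2/2=\int_0^\tau(\tau-s)|g(s)|^2\,\mathrm ds$ is fixed by $g^{(2)}$. In both (a) and (b), therefore, $H_\nu=\tilde H_\nu$ at two distinct values $\nu_1,\nu_2\ge0$.

For small $\tau\ge0$ write $g=e^{u+i\phi}$, with $u$ and $\phi$ real analytic and $u(0)=\phi(0)=0$. After a frequency shift we may assume $\phi'(0)=0$. We do the same for $\tilde g$, and extend $\phi$ and $\tilde\phi$ as odd functions. Since $T_n$ is real,

$$T_n=\int_{[0,\tau]^n}e^{U}\cos\Theta\;\mathrm d^ns,$$

$$U=\sum_{j=1}^nu(|s_j-s_{j+1}|),\qquad\Theta=\sum_{j=1}^n\phi(s_j-s_{j+1}),$$

with $s_{n+1}=s_1$. Put $\phi_\pm=(\phi\pm\tilde\phi)/2$ and $\Theta_\pm=(\Theta\pm\tilde\Theta)/2$. The difference $\Delta T_n=T_n-\tilde T_n$ is

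$$\Delta T_n=\int_{[0,\tau]^n}\Big[(e^U-e^{\tilde U})\cos\Theta-2e^{\tilde U}\sin\Theta_+\sin\Theta_-\Big]\mathrm d^ns.\tag{13}$$

Let $m\ge1$ and $k_\pm\ge2$ be the orders to which $u-\tilde u$ and $\phi_\pm$ vanish at $0^+$, and set $k=k_++k_-$. An identically vanishing function has order $\infty$, with $\tau^\infty=0$. Because $|g|,|\tilde g|\le1$, we have $U,\tilde U\le0$. Equation (13) then gives

$$|\Delta T_n|\le Cn^2\tau^n(\tau^m+\tau^k)$$

for small $\tau$, with $C$ independent of $n$. Inserting this bound into (12), we find

$$\tfrac12\Delta T_2-\tfrac13\nu_i\,\Delta T_3=O(\tau^{m+4}+\tau^{k+4}),\qquad i=1,2.$$

Since $\nu_1\ne\nu_2$, the two equations can be solved separately for $\Delta T_2$ and $\Delta T_3$:

$$\Delta T_2,\ \Delta T_3=O(\tau^{m+4}+\tau^{k+4}).\tag{14}$$

If $m$ is finite, then

$$\Delta T_2=2\int_0^\tau(\tau-s)\big(e^{2u(s)}-e^{2\tilde u(s)}\big)\,\mathrm ds$$

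has exact order $m+2$. This is compatible with (14) only if $m\ge k+2$. The same inequality holds trivially if $m=\infty$.

Suppose now that $k$ is finite, so that $\phi_\pm=c_\pm\tau^{k_\pm}+\dots$ with $c_\pm\ne0$. The first term of (13) contributes only $O(\tau^{k+5})$ to $\Delta T_3$, and hence

$$\Delta T_3=-2c_+c_-\,\tau^{k+3}\int_{[0,1]^3}\theta_{k_+}\theta_{k_-}\,\mathrm d^3s+O(\tau^{k+4}),\tag{15}$$

where

$$\theta_q=\sum_{j=1}^3\operatorname{sgn}(s_j-s_{j+1})\,|s_j-s_{j+1}|^q.$$

If the three points are separated by successive gaps $y_1,y_2>0$, then

$$\theta_q=\pm\big[(y_1+y_2)^q-y_1^q-y_2^q\big].$$

The sign depends only on the ordering of the points, and the bracket is positive for $q\ge2$. The integral in (15) is therefore strictly positive. This contradicts (14), which now requires $\Delta T_3=O(\tau^{k+4})$.

We conclude that $k=\infty$, and thus $m=\infty$. Near zero we have $\tilde u=u$ and $\tilde\phi=\pm\phi$. Analyticity extends this to $\tilde g=g$ or $\tilde g=\bar g$ everywhere, as claimed.

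For free fermions, $P_\nu=\det(1-\nu G_\tau)$ [7]. The same proof applies with $\nu$ replaced by $-\nu$, so the statement holds for them as well.

The intrinsic data can be obtained despite dead time. If the counter is blanked for a time $d$ before an independently chosen start, its first count is the first arrival, and the intrinsic $p(\tau)$ is measured. Alternatively, suppose each atom produces a signal of fixed length $d$ and overlapping signals merge, which idealizes the cavity transmission dips of [3]. A window of length $t$ is then free of signal with probability exactly $P_\nu(t+d)$. The delays above $d$ are sufficient for the statement just proved.

Finally we show that two measurements are needed. The insufficiency of $g^{(2)}$ is familiar [13]. For example, with $h=(2+e^{-i\tau})/3$, the coherence functions $h^2$ and $|h|^2$ have equal modulus. Their line weights are $(4,4,1)/9$ and $(2,5,2)/9$. A single interval distribution can fail even for the simplest line.

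*If $\nu/\gamma$ is below a fixed positive constant, there are regular non-Lorentzian spectra whose intrinsic interval distributions at flux $\nu$ equal those of the Lorentzian at every delay.*

Define $N_0=g$ and

$$N_j(\tau)=\int_{[0,\tau]^j}g(\tau-s_1)g(s_1-s_2)\cdots g(s_j)\,\mathrm d^js,\qquad a[g]=\sum_{j\ge0}(-\nu)^jN_j.$$

Differentiating $T_n$ once with respect to each endpoint of its interval gives $T_n''=n\sum_{j=0}^{n-2}N_j\overline{N_{n-2-j}}$. For $\nu\tau<1$, equation (12) becomes

$$H_\nu''=|a|^2,\qquad H_\nu(0)=H_\nu'(0)=0.\tag{16}$$

This identity is known from the theory of Krein systems [17]. We shall change the phase of $a$ while keeping the spectrum positive.

Set $\gamma=1$ and $g_0(w)=e^{-w}$. Let $\Omega$ be the set of complex numbers at distance less than 1 from $[0,\infty)$, and let $\mu(s)=(1+|s|)^{-2}$. Consider the Banach space of analytic functions on $\Omega$ with finite norm $\|g\|=\sup_\Omega|g|/\mu$.

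We continue $N_j$ to $w\in\Omega$ by substituting $s_i=wt_i$, using $g^\#(w|t_i-t_{i+1}|)$ for factors with a negative difference. On the real line $\mu*\mu\le16\mu$. Hence $N_j$ is the diagonal of a real-multilinear map of degree $j+1$ and norm at most $16^j$. On the ball $\|g-g_0\|\le1$, the Lipschitz constant of $a[g]-g$ is thus at most

$$\sum_{j\ge1}(j+1)\big[16\nu(\|g_0\|+1)\big]^j,$$

which is below $1/2$ for small $\nu$. By the contraction principle, every $\tilde a$ within $1/2$ of $a_0=a[g_0]$ equals $a[\tilde g]$ for some $\tilde g$ with $\|\tilde g-g_0\|\le2\|\tilde a-a_0\|$.

Choose

$$\tilde a(w)=a_0(w)\exp\frac{i\varepsilon w}{w+2}$$

with small $\varepsilon>0$. Then $\delta=\tilde g-g_0$ has norm $O(\varepsilon)$, and $\delta(0)=0$ because $\tilde g(0)=\tilde a(0)=1$. Cauchy's estimates bound $\delta$, $\delta'$ and $\delta''$ by $C\varepsilon\mu(\tau)$ on $[0,\infty)$. A direct bound for $|\omega|\le1$, and two integrations by parts for $|\omega|>1$, give

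$$\Big|2\operatorname{Re}\int_0^\infty\delta(\tau)e^{i\omega\tau}\,\mathrm d\tau\Big|\le\frac{C'\varepsilon}{1+\omega^2}.$$

The Lorentzian spectrum is $2/(1+\omega^2)$, so the perturbed spectrum is positive for small $\varepsilon$. Thus $\tilde g$ describes a regular chaotic beam.

Since $|\tilde a|=|a_0|$ on the positive axis, (16) shows that the two beams have the same $P_\nu$ for small $\tau$. By analyticity they have the same $P_\nu$ for all $\tau$. If $\tilde g$ were a shifted copy $e^{i\omega_0\tau}g_0$, we would have $\tilde a=e^{i\omega_0\tau}a_0$. This is impossible, because $\varepsilon\tau/(\tau+2)$ is not linear in $\tau$. The new spectrum is therefore not a Lorentzian of the original width. Nor is it one of another width, since (16) gives $\operatorname{Re}\tilde g'(0^+)=\operatorname{Re}g_0'(0^+)$.

## 4 Conclusion

We have obtained the interval distributions of a Lorentzian chaotic beam at arbitrary flux, bandwidth and nonparalyzable dead time. They contain the expressions tested in [3] as a limit. For all regular line shapes, we have shown that two interval distributions, or one together with $g^{(2)}$, fix the spectrum as completely as any counting experiment can. In general a single one of these measurements does not.

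The dead-time solution is restricted to the Lorentzian line, and we have not fitted it to the data of [3]. The recovery of the spectrum is a uniqueness statement for exact intrinsic distributions. Its stability against counting noise remains open, as does its extension to the time stamps of a free-running nonparalyzable counter.
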